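\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}

\begin{document}

\title{Arbitrarily Large Solutions of the Critical Biharmonic Equation at an Isolated Singularity in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider positive solutions of the constant $Q$-curvature equation
\[
\Delta^2u=u^{\frac{n+4}{n-4}}\quad\text{in }B_1(0)\setminus\{0\}\subset\R^n .
\]
Superharmonic solutions are known to be $O(|x|^{-(n-4)/2})$, and recent examples show that other solutions can grow like a larger power of $1/|x|$. We prove that in every dimension $n\ge13$ there is no pointwise bound of any kind: given a function $\varphi$, some solution is not $O(\varphi(|x|))$ as $x\to0$. A single one-parameter family of solutions works for all $\varphi$.
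\medskip

\noindent{\it Keywords}: isolated singularity; pointwise bound; blow-up; $Q$-curvature; biharmonic equation; Riesz potential.
\end{abstract}

\section{Introduction}\label{sec1}

This paper concerns the growth, as $x\to0$, of positive functions
\begin{equation}\label{1.1}
u\in C^4(B_1(0)\setminus\{0\})
\end{equation}
which solve
\begin{equation}\label{1.2}
\Delta^2u=u^{\frac{n+4}{n-4}}\quad\text{in }B_1(0)\setminus\{0\}\subset\R^n,\qquad n\ge5 .
\end{equation}
Nothing is assumed about the sign of $\Delta u$.

Equation \eqref{1.2} says that the metric $u^{4/(n-4)}|dx|^2$ has constant positive $Q$-curvature. Its second order counterpart is the Yamabe equation $-\Delta u=u^{(n+2)/(n-2)}$. Caffarelli, Gidas and Spruck \cite{CGS} proved that all positive solutions of the latter in a punctured ball are $O(|x|^{-(n-2)/2})$. The positive solutions of \eqref{1.2} in all of $\R^n\setminus\{0\}$ were classified by Lin \cite{Lin} and by Frank and K\"onig \cite{FK}. For the local problem, Jin and Xiong \cite{JX} obtained
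\begin{equation}\label{1.3}
u(x)=O(|x|^{-(n-4)/2})\quad\text{as }x\to0
\end{equation}
under the extra hypothesis $-\Delta u\ge0$.

Very recently Wei, Yang and Yang \cite{WYY} and Huang, Li and Pu \cite{HLP} showed that \eqref{1.3} can fail without this hypothesis. Their solutions consist of bubbles placed on a geometric sequence of regular polygons. The peaks have height of order $|x|^{-(n-4+b)}$ for some $b\in(2,4)$. These examples leave open whether \eqref{1.3} can be replaced with a weaker estimate.

\medskip
\noindent\textbf{Question 1.} Is there a continuous function $\varphi:(0,1)\to(0,\infty)$ such that every positive solution of (\ref{1.1},\ref{1.2}) is $O(\varphi(|x|))$ as $x\to0$?
\medskip

Questions of this form have been answered for many differential inequalities, among them polyharmonic inequalities \cite{T13} and the Choquard-Pekar inequalities studied by Ghergu and Taliaferro \cite{GT}. For critical equations, arbitrarily large solutions were found in \cite{TZ,T05,DY}. There the nonlinearity carries a variable coefficient, which is constructed together with the solution. No such freedom is available in \eqref{1.2}.

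Our main result is that the answer to Question 1 is negative in all dimensions $n\ge13$.

\begin{thm}\label{thm1.1}
Suppose $n\ge13$ and $\varphi:(0,1)\to(0,\infty)$ is continuous. Then (\ref{1.1},\ref{1.2}) has a positive solution $u$ such that
\[
u(x)\ne O(\varphi(|x|))\quad\text{as }x\to0 .
\]
\end{thm}

The next theorem is more precise. By the Baire category theorem, its part (iii) contains Theorem \ref{thm1.1}.

\begin{thm}\label{thm1.2}
Suppose $n\ge13$. There are a compact interval $J$, a countable set $J_0\subset J$, and positive solutions $u_\beta$, $\beta\in J\setminus J_0$, of (\ref{1.1},\ref{1.2}) with the following properties.
\begin{enumerate}
\item[(i)] For each $\beta$, the volume $\int_{r<|x|<1/2}u_\beta^{2n/(n-4)}dx$ is comparable to $r^{-(n-12)/(n-4)}$ as $r\to0$.
\item[(ii)] For Lebesgue almost every $\beta$, $u_\beta(x)=O(|x|^{-(5n-28)/2})$ as $x\to0$.
\item[(iii)] For each continuous $\varphi:(0,1)\to(0,\infty)$, the set of $\beta$ for which $u_\beta(x)=O(\varphi(|x|))$ as $x\to0$ is of first category in $J$.
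\end{enumerate}
\end{thm}

\begin{rem}
Under \eqref{1.3} the volume in (i) is $O(\log\frac1r)$. The examples of \cite{WYY,HLP} also have only a bounded number of bubbles in each dyadic annulus. Ours have an unbounded number, and the exponent in (i) shows why the construction needs $n\ge13$. We make no claim about $5\le n\le12$.
\end{rem}

Our starting point is the method of \cite[Lemma 2.2 and Theorem 3.2]{GT}, which goes back to \cite{T99}. One adds up the Riesz potentials of bumps centered at points $x_j\to0$, and shrinks the $j$-th bump, with $x_j$ held fixed, until its height beats $j\varphi(|x_j|)$. For an equation the bumps must be bubbles, and their radii cannot be chosen at will. We recover the freedom to shrink them as follows.

Put $s=n-4$. In a background with positive Laplacian, a bubble of mass $\eps$ is in equilibrium at a critical point where the background has a negative value of order $\eps^{4/s}$. A very shallow negative well therefore holds a very tall bubble. To obtain infinitely many wells we start from a background which is negative, of order $t^8$, along three parabolas tangent to the $t$-axis. It is made positive by a chain of bubbles of mass $t^{2s}$ and spacing $t^{2-8/s}$. The chain may run along either of the two shallower parabolas, and between consecutive bubbles it leaves a well on the deepest one. When the chain changes parabola, its spacing adjusts slowly, and the depths of the wells pass through zero in steps which tend to zero. The parameter $\beta$ shifts all these depths at once, so the parameters at which some well is about to close are dense.

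From \cite{WYY,HLP} we borrow the ideas of adding a quadratic term in the normal directions and of subtracting a Taylor polynomial from each bubble. Lemma \ref{lem2.1} is a form of the standard Lyapunov--Schmidt reduction, and the final category argument is the familiar one for Liouville numbers.

Section \ref{sec2} treats a single bubble and a model chain. The solutions $u_\beta$ are constructed in Section \ref{sec3}, and Theorem \ref{thm1.2} is proved in Section \ref{sec4}.

Throughout, $x=(t,y,z)\in\R\times\R\times\R^{n-2}$, $\jx=(1+|x|^2)^{1/2}$, $g_\pm=\max\{\pm g,0\}$, and
\[
s=n-4\ge9,\quad p=1+\tfrac8s,\quad N=2-\tfrac8s,\quad\gamma=N-1,\quad\mu=2s+8-N,\quad\delta=\tfrac1{2s}.
\]
We write $G(x)=|x|^{-s}$ and $If=G*f$, so that $\Delta^2If=c_nf$ with $c_n>0$. After a dilation and a multiplication by a constant, it is enough to solve $\Delta^2u=c_nu^p$ in some punctured ball. We fix a smooth radial function $\chi:\R^n\to[0,1]$ which equals $1$ in $B_1$ and is supported in $B_2$. Finally, $Tf$ is the Taylor polynomial of $f$ of degree $8$ at the origin.

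\section{Preliminary lemmas}\label{sec2}

Let $U=A\jx^{-s}$ be the standard bubble, normalized by $U=I(U^p)$. Then $A=\int U^p$, and $U_\lambda(x)=\lambda^{-s/2}U(x/\lambda)$ satisfies $\int U_\lambda^p=A\lambda^{s/2}$. We use the following nondegeneracy theorem \cite{LW,BWW}: if $\phi\in L^{p+1}(\R^n)$, $\Delta\phi\in L^2(\R^n)$ and $\Delta^2\phi=c_npU^{p-1}\phi$, then $\phi$ is a linear combination of
\[
Y_0=\tfrac s2U+x\cdot\nabla U,\qquad Y_k=\partial_kU\quad(1\le k\le n).
\]
If $q$ is a homogeneous polynomial of degree $d\le2$, integration by parts gives
\begin{equation}\label{2.1}
p\int U^{p-1}Y_0\,q=-\Big(\frac s2+d\Big)\int U^pq,\qquad p\int U^{p-1}Y_k\,x_k=-A\quad(k\ge1).
\end{equation}
Hence there is a constant $B>0$ such that
\begin{equation}\label{2.2}
\int U^{p-1}Y_0\,(B|z|^2-A^{4/s})=0 .
\end{equation}
Picard iteration gives a radial solution $h=h(z)$ of $\Delta^2h=c_nh^p$ near $z=0$ such that $h=B|z|^2+O(|z|^{2p+4})$. This expansion may be differentiated four times.

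For a function $W$ on a ball we write $\|W\|=\sup|D^2W|$. A dot denotes the rate of change along a path of data.

\begin{lem}\label{lem2.1}
There are positive constants $c_0$ and $\lambda_0$ with the following property. Let $0<\lambda<\lambda_0$ and
\[
\eps=A\lambda^{s/2},\qquad\ell=(c_0\lambda^{s/2})^{1/(s+2)},\qquad R=\ell/\lambda .
\]
Suppose $W$ is defined on a ball about $0$ which contains $B_{2\ell}$, and
\[
W(0)=0,\qquad\nabla W(0)=0,\qquad\|W\|\le B,\qquad\operatorname{Lip}(D^2W)\le1 .
\]
Then there are $b_0\in\R$, $b_1\in\R^n$ and a function $v$ such that
\begin{equation}\label{2.3}
v=I\big[\chi(\cdot/\ell)(v+V)^p\big],\qquad\text{where }V=b_0+b_1\cdot x+h+W .
\end{equation}
They are invariant under rotations of $z$ if $W$ is. With $\Theta=|\dot\lambda|/\lambda+\|\dot W\|$, they satisfy the following estimates.
\begin{enumerate}
\item[(a)] $v\asymp U_\lambda$ in $\R^n$, $v+V\asymp U_\lambda$ in $B_{2\ell}$, $|\nabla v|\le Cv/(\lambda+|x|)$, and $|\dot v|\le C\Theta v$.
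\item[(b)] $|D^k(v-\eps G)|\le C_kR^{-1}\eps|x|^{-s-k}$ for $|x|\ge4\ell$. The rate of change obeys the same bound multiplied by $\Theta$.
\item[(c)] $|b_0+\eps^{4/s}|\le C\lambda^2(R^{-1}+\|W\|)$. The rate of change of $b_0+\eps^{4/s}$ is at most $C\lambda^2[(R^{-1}+\|W\|)|\dot\lambda|/\lambda+\|\dot W\|]$.
\item[(d)] $|b_1|\le C\lambda^2$ and $|\dot b_1|\le C\lambda(|\dot\lambda|+\|\dot W\|)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X_k$ be the space of continuous functions with norm $\sup\jx^k|\phi|<\infty$. The map $I:X_5\to X_1$ is bounded. Since $U^{p-1}=C\jx^{-8}$, the map $\phi\mapsto pI(U^{p-1}\phi)$ is compact on $X_1$. By iteration, a fixed point of it is $O(\jx^{-s})$, and so it is a combination of the $Y_k$. Let $X^\perp\subset X_1$ be the annihilator of the functions $U^{p-1}Y_k$. By the Fredholm alternative and \eqref{2.1}, the operator
\[
\mathcal L(\phi,\hat b)=\phi-pI\big[U^{p-1}(\phi+\hat b_0+\hat b_1\cdot x)\big]
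\]
is an isomorphism from $X^\perp\times\R^{n+1}$ onto $X_1$.

Put $\kappa=\lambda^{s/2+2}$, so that $\kappa R^{s+2}=c_0$. Let $\chi_R=\chi(\cdot/R)$, $\hat h=\lambda^{-2}h(\lambda\,\cdot)$ and $\hat W=\lambda^{-2}W(\lambda\,\cdot)$. We look for
\[
v=\lambda^{-s/2}(U+\kappa\phi)(\cdot/\lambda),\qquad b_0=\lambda^2\hat b_0,\qquad b_1=\lambda\hat b_1 .
\]
With $\psi=\phi+\hat b_0+\hat b_1\cdot x+\hat h+\hat W$, equation \eqref{2.3} becomes
\begin{equation}\label{2.4}
\mathcal L(\phi,\hat b)=I\big[p\chi_RU^{p-1}(\hat h+\hat W)+\mathcal R\big],
\end{equation}
where
\[
\mathcal R=\frac{\chi_R}\kappa\big[(U+\kappa\psi)^p-U^p-pU^{p-1}\kappa\psi\big]-(1-\chi_R)\Big[\frac{U^p}\kappa+pU^{p-1}(\phi+\hat b_0+\hat b_1\cdot x)\Big].
\]
Fix $c_0$ so small that $\kappa|\hat h+\hat W|\le U/4$ in $B_{2R}$. For $(\phi,\hat b)$ in a bounded set and $\lambda$ small, we then have $\kappa|\psi|\le U/2$ in $B_{2R}$, and
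\[
|\mathcal R|\le C\jx^{-6}\min\{1,(\jx/R)^{s+2}\}\le CR^{-1}\jx^{-5}.
\]
The same bound holds for the derivatives of $\mathcal R$ with respect to $(\phi,\hat b)$, with respect to $\log\lambda$ at fixed $\psi$, and with respect to $\hat h+\hat W$ in the norm $\sup\jx^{-2}|\cdot|$. The contraction principle therefore gives a bounded solution of \eqref{2.4}. It is locally unique, hence symmetric when $W$ is.

In $B_{2R}$ we have $|\hat h-B|z|^2|\le C\ell^2|x|^2$, and $\ell^2\le CR^{-1}$. So the bracket in \eqref{2.4} differs from $pBU^{p-1}|z|^2$ by $O(R^{-1}+\|W\|)$ in $X_5$. Its rate of change at fixed $(\phi,\hat b)$ is $O((R^{-1}+\|W\|)|\dot\lambda|/\lambda+\|\dot W\|)$. Testing \eqref{2.4} with $U^{p-1}Y_0$ and using \eqref{2.2}, we obtain (c). We also obtain $|\dot\psi|\le C\Theta\jx^2$ in $B_{2R}$.

The rescaled source $\hat f=\chi_R(U+\kappa\psi)^p$ is comparable to $\chi_RU^p$. Moreover
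\[
|\hat f-\chi_RU^p|\le C\kappa\jx^{-6}1_{B_{2R}},\qquad|\dot{\hat f}|\le C\Theta\kappa\jx^{-6}1_{B_{2R}}\le C\Theta U^p .
\]
This gives (a). It also shows that $\hat f$ has mass $A+O(R^{-4})$, that $\int|x|\hat f\le C$, and that $\int|\dot{\hat f}|\le C\Theta R^{-4}$. These facts give (b).

For (d), denote odd parts by a superscript $\circ$. Since $\hat h$ is even,
\begin{equation}\label{2.5}
\phi^\circ=I\big[M(\phi^\circ+\hat b_1\cdot x+\hat W^\circ)\big],\qquad M=\frac p2\chi_R\int_{-1}^1\big(U+\kappa\psi-\kappa\psi^\circ+r\kappa\psi^\circ\big)^{p-1}dr .
\end{equation}
Here $|M-pU^{p-1}|\le CR^{-1}\jx^{-7}$ and $|\dot M|\le C\Theta\jx^{-8}$. Thus \eqref{2.5} is a linear equation for $(\phi^\circ,\hat b_1)$ whose operator is a small perturbation of $\mathcal L$. The bound on $\operatorname{Lip}(D^2W)$ gives $|\hat W^\circ|\le C\lambda|x|^3$, and the rate of change of $\hat W^\circ$ is at most $C(|\dot\lambda|+\|\dot W\|)\jx^3$. Hence $\|\phi^\circ\|_{X_1}+|\hat b_1|\le C\lambda$. Differentiating \eqref{2.5} gives $|\dot{\hat b}_1|\le C(|\dot\lambda|+\|\dot W\|)$. This proves (d).
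\end{proof}

\begin{lem}\label{lem2.2}
Let $\Omega\subset B_1$ be a ball about $0$, and suppose $|F|\le|x|^{4+2\delta}$ in $\Omega$. Then
\[
\tilde IF=\int_\Omega(1-T)G(\cdot-x')\,F(x')\,dx'
\]
satisfies $\Delta^2\tilde IF=c_nF$ in $\Omega$, and $|D^k\tilde IF|\le C|x|^{8+2\delta-k}$ for $k\le3$.
\end{lem}

\begin{proof}
The polynomial $TG(\cdot-x')$ is biharmonic. The derivatives of order $k$ of the kernel are bounded by $C|x|^{9-k}|x'|^{-s-9}$ for $|x'|\ge2|x|$, and by $C|x-x'|^{-s-k}+C|x|^{8-k}|x'|^{-s-8}$ for $|x'|\le2|x|$. Since $s+3<n$ and $0<2\delta<1$, integration gives the estimate.
\end{proof}

We now introduce the model chain. With $\zeta$ the Riemann zeta function, define $\theta$, $E$, $D$ and $\alpha_*$ by
\[
\theta=\frac{16}{s\mu}=\frac8{s^2+3s+4},\qquad E^{4/s}=1-\theta,\qquad2\zeta(s)ED^{-s}=\theta,\qquad\alpha_*=(2^s-1)\theta .
\]
Note that $\alpha_*>36$. The function
\[
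\Gamma(r)=ED^{-s}\sum_{k\in\Z}|r-k|^{-s}
\]
is uniformly convex on $(0,1)$, and its minimum is $\Gamma(1/2)=\alpha_*$.

Let $\eta>0$ be small, let $j_0$ be a large integer, and let $\beta\in J:=[-2,-1]$. Put $\sigma_j=0$ if $(2k)!\le j<(2k+1)!$ for some $k$, and $\sigma_j=1$ otherwise. The \emph{sites} are the numbers $j_0+\frac12,\ j_0+1,\ j_0+\frac32,\dots$. The letter $j$ always denotes an integer. We assign the depths
\[
\alpha_j=1-\sigma_j\eta\Big(1+\frac{\eta\beta}{\alpha_*-1}\Big),\qquad\alpha_i=\alpha_*+\eta\beta\quad(i\notin\Z).
\]
The unknown $Z=(a,q,g,\vartheta)$ consists of four bounded sequences, with the supremum norm. It determines masses $m_i$ and positions $\omega_i$ by
\begin{align*}
m_j&=E(1+a_j)\quad(j>j_0),&d_j:=\omega_{j+1}-\omega_j&=D(1+q_j)\quad(j\ge j_0),\\
m_i&=(g_i)_-^{s/4},&\omega_i&=\tfrac12(\omega_{i-1/2}+\omega_{i+1/2})+\vartheta_i\quad(i\notin\Z,\ i>j_0).
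\end{align*}
For $j\le j_0$ we put $m_j=E$ and $\omega_j=jD$. Half-integers below $j_0$ carry no mass. For $i>0$ let $t_i=(\gamma\omega_i)^{-1/\gamma}$. We define $\mathcal G(Z,\beta)$ to be the four sequences
\begin{align}
&m_j^{4/s}-\alpha_j+\sum_{l\ne j}m_l|\omega_l-\omega_j|^{-s}&&(j>j_0),\label{2.6}\\
&s\sum_{l\le j<i}m_lm_i(\omega_i-\omega_l)^{-s-1}-\frac8\mu\Pi_j&&(j\ge j_0),\label{2.7}\\
&-g_i-\alpha_i+\sum_{l\ne i}m_l|\omega_l-\omega_i|^{-s}&&(i\notin\Z,\ i>j_0),\label{2.8}\\
&\sum_{l\ne i}m_l\operatorname{sgn}(\omega_i-\omega_l)\,|\omega_i-\omega_l|^{-s-1}&&(i\notin\Z,\ i>j_0).\label{2.9}
\end{align}
These sums run over integers and half-integers, and
\[
\Pi_j=\sum_{l\in\Z,\ l>j}\pi_{jl}\,\frac{\alpha_lm_l+\alpha_{l-1/2}m_{l-1/2}}{d_l},\qquad\pi_{jl}=\frac{t_l^\mu-t_{l+1}^\mu}{t_{j+1}^\mu}.
\]

\begin{lem}\label{lem2.3}
There is a constant $C_0$ such that, for $\eta$ small and $\|Z\|\le C_0\eta$,
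\[
\mathcal G(Z,\beta)=\mathsf L(Z-\eta Z^\beta)+\mathcal N(Z,\beta),
\]
where the following hold with constants independent of $\eta$ and $j_0$.
\begin{enumerate}
\item[(a)] $\mathsf L$ is linear and $\|\mathsf L^{-1}\|\le C$.
\item[(b)] $\|Z^\beta\|\le C_0/2$. The sequence $Z^\beta$ depends on $\beta$ only through a term $-\beta$ in each $g$-entry.
\item[(c)] $\|\mathcal N\|\le C\eta^2$, and $\mathcal N$ has Lipschitz constant $C\eta$ in $Z$ and $C\eta^2$ in $\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
By the choice of $E$, $D$ and $\alpha_*$, $\mathcal G$ vanishes when $Z=0$ and $\eta=0$. For each $j$ the weights $\pi_{jl}$ add up to $1$, and their logarithms are uniformly Lipschitz in $Z$. Freezing them at $Z=0$ therefore produces an error of type (c). Let $\mathsf M$ be the operator with the frozen weights.

Since $s/4>2$, the remaining expressions have uniformly bounded second derivatives. Up to errors of type (c), and a positive factor in the second line, \eqref{2.6}--\eqref{2.8} equal
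\begin{align}
&\tfrac4s(1-\theta)a+\theta(\mathsf K_1a-s\mathsf K_2q)+\eta\sigma,\label{2.10}\\
&2\mathsf K_3a-(s+1)\mathsf K_4q-\mathsf M(a-q-\eta\sigma),\label{2.11}\\
&-g-\eta\beta+\alpha_*(\mathsf K_5a-s\mathsf K_6q).\label{2.12}
\end{align}
Here the $\mathsf K_r$ are convolutions with probability kernels, applied to sequences extended by zero. In the same way, \eqref{2.9} is a negative multiple of $\vartheta$ plus a bounded linear function of $(a,q)$.

It remains to invert \eqref{2.10} and \eqref{2.11}. Their vanishing amounts to $(a,q)$ being a fixed point of an affine map with linear part
\begin{equation}\label{2.13}
(a,q)\mapsto\Big(k_0(s\mathsf K_2q-\mathsf K_1a),\ \ (1-\mathsf K_4)q+\frac{2\mathsf K_3a-\mathsf M(a-q)}{s+1}\Big),
\end{equation}
where $k_0=\frac{s\theta}{4(1-\theta)}=\frac{2s}{s^2+3s-4}<0.18$. The nearest neighbor term gives $\mathsf K_4$ a diagonal entry of at least $1/\zeta(s)$, so $\|1-\mathsf K_4\|<0.01$. In the norm $\max\{\|a\|,\frac s4\|q\|\}$, the two components of \eqref{2.13} have norms at most $5k_0<0.9$ and $0.01+\frac34+\frac1{10}<0.9$. A Neumann series completes the proof.
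\end{proof}

The same estimate holds for sequences indexed by all of $\frac12\Z$ if the term with $\mathsf M$ is omitted. We use this in the next lemma, which is the source of the shallow wells.

\begin{lem}\label{lem2.4}
Let $\eta$ be small and $\beta\in J$. Suppose $\|Z\|\le C_0\eta$, $\|Z-\eta Z^\beta\|\le\eta/2$, and the entries of $\mathcal G(Z,\beta)$ tend to zero as the index tends to infinity. Then $\liminf_{i\to\infty}|g_i|=0$.
\end{lem}

\begin{proof}
Write $Z^\beta=(\bar a,\bar q,\bar g,\bar\vartheta)$. It annihilates \eqref{2.10}--\eqref{2.12} with $\eta$ replaced by $1$. For constant $\sigma$, the equations \eqref{2.10} and \eqref{2.11} have the constant solution
\[
\bar a=-\tfrac s4\sigma,\qquad\bar q=-(\tfrac14-\tfrac1s)\sigma,\qquad\text{for which}\quad\bar a-\bar q-\sigma=-\tfrac\mu8\sigma .
\]
For each fixed power of the operator \eqref{2.13}, the part of the $j$-th row outside $[j-k,kj]$ tends to zero as $k\to\infty$, uniformly in $j$. So if $\sigma$ is constant on $[j-k,kj]$ and $k$ is large, the Neumann series shows that $(\bar a,\bar q)$ is close to the constant solution near $j$.

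Let $T_k=(2k+1)!$. We apply this observation twice. First, at $j=2(2k)!$ we have $\sigma=0$, so $\bar g_{j+1/2}\to-\beta\ge1$ as $k\to\infty$.

Second, at $j=T_k+k$ we have $\sigma=1$. By \eqref{2.11}, $\mathsf M(\bar a-\bar q-\sigma)_j\to-\mu/8$. The sequence $\mathsf M(\bar a-\bar q-\sigma)$ has increments $O(1/j)$, so it has the same limit near $j=T_k-k$, where $\sigma=0$. Thus every pointwise limit of $(\bar a,\bar q)$, shifted by $T_k-k$, is a bounded solution on $\Z$ of
\[
\bar a=k_0(s\mathsf K_2\bar q-\mathsf K_1\bar a),\qquad2\mathsf K_3\bar a-(s+1)\mathsf K_4\bar q=-\mu/8 .
\]
This solution is unique, hence constant. It satisfies
\[
\bar a-s\bar q=-\frac{\mu/8}{1+\frac1s-k_0(1-\frac1s)}<-2 .
\]
By \eqref{2.12}, $\bar g_{j+1/2}<-1$ for $j=T_k-k$ and $k$ large.

Since $|g_i-\eta\bar g_i|\le\eta/2$, for large $k$ there is $j_k\in[2(2k)!,\,T_k-k]$ with
\begin{equation}\label{2.14}
g_{j_k-1/2}\ge0\ge g_{j_k+1/2}.
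\end{equation}
Shift $Z$ by $j_k$ and pass to a pointwise limit $Z^\infty$ along a subsequence. Because $\Pi_{j+1}-\Pi_j=O(1/j)$, the limit annihilates \eqref{2.6}--\eqref{2.9} on $\frac12\Z$, with $\sigma=0$ and with $\Pi$ equal to a constant. This system is invariant under integer shifts. On the ball $\|Z\|\le C_0\eta$ its derivative is within $C\eta$ of an invertible operator, so it has at most one solution there. Hence $Z^\infty$ equals its shift by $1$. By \eqref{2.14}, $g_{j_k+1/2}\to0$ along the subsequence.
\end{proof}

\section{The case of a fixed parameter}\label{sec3}

We now realize the model chain by a solution of the equation. Put $\tau_i=(\gamma Di)^{-1/\gamma}$, and let $\Omega$ be the ball about $0$ of radius $\tau_{j_0+1/4}$. Given $Z$, define the mass and the radius of the $i$-th bubble by
\[
\eps_i=m_it_i^{2s}=A\lambda_i^{s/2},
\]
and let $\ell_i$ and $R_i$ be as in Lemma \ref{lem2.1}. If $m_i=0$ there is no bubble at $i$.

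\begin{thm}\label{thm3.1}
Choose first $\eta$ small and then $j_0$ large. For each $\beta\in J$ there are a sequence $Z=Z(\beta)$, points $\xi_i$, and a continuous solution $u$ of
\[
\Delta^2u=c_nu_+^p\quad\text{in }\Omega\setminus\{0\},
\]
even in $t$, with the following properties.
\begin{enumerate}
\item[(i)] $Z$ satisfies the hypotheses of Lemma \ref{lem2.4}, and $\beta\mapsto Z-\eta Z^\beta$ has Lipschitz constant at most $\eta/2$.
\item[(ii)] Each $\xi_i$ is continuous in $\beta$, and $|\xi_i|\asymp\tau_i$. If $m_i>0$ then $u\asymp U_{\lambda_i}(\cdot-\xi_i)$ in $B_{2\ell_i}(\xi_i)$. Outside these disjoint balls and their mirror images, $|u|\le C|x|^2$.
\item[(iii)] If $g_i\ne0$ for every half-integer site $i$, then $u$ is positive and smooth in $\Omega\setminus\{0\}$.
\end{enumerate}
\end{thm}

\begin{proof}
\textbf{Step 1. The ansatz.} Define a small number $\upsilon_*>0$ by $\eta=(\alpha_*-1)\upsilon_*^3(2-\upsilon_*)/(1-2\upsilon_*)$, and let
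\[
Q(\upsilon)=-1+\frac{12(\alpha_*+\eta\beta-1)}{1-2\upsilon_*}\int_0^\upsilon r(r-\upsilon_*)(r-1)\,dr .
\]
Put $\upsilon_j=\sigma_j\upsilon_*$, and $\upsilon_i=1$ for $i\notin\Z$. Then each $\upsilon_i$ is a nondegenerate critical point of $Q$, and $Q(\upsilon_i)=-\alpha_i$.

The function $P(t,y)=t^8Q(y/t^2)$ is a linear combination of $t^8$, $t^4y^2$, $t^2y^3$ and $y^4$. It has a biharmonic polynomial extension
\[
H=P+\sum_{k=2}^4|z|^{2k}P_k(t,y).
\]
Indeed, the coefficient of $|z|^{2k}$ in $\Delta^2H=0$ determines $P_{k+2}$ from $P_k$ and $P_{k+1}$, starting with $P_0=P$ and $P_1=0$, and $\deg P_k\le8-2k$. Note that $H=O(|x|^4)$ and $H-P=O(|z|^4)$.

Let $\varrho_i=\tau_i^{2-4/s}$. Our unknowns are
\begin{itemize}
\item a sequence $Z$ with $\|Z\|\le C_0\eta$;
\item numbers $\nu_i$ with $|\nu_i|\le\tau_i^\delta$;
\item functions $W_i$ on $\overline{B_{\varrho_i}}$ as in Lemma \ref{lem2.1}, with $\|W_i\|\le\tau_i^{3+\delta}$;
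\item a function $w\in C^{2,1}_{\rm loc}(\Omega\setminus\{0\})$, even in $t$, with $|D^kw|\le|x|^{8+\delta-k}$ for $k\le3$.
\end{itemize}
The functions $W_i$ and $w$ are required to be invariant under rotations of $z$. The unknowns form a convex set $\mathcal S$, which is complete in the norm
\[
\max\Big\{\|Z\|,\ \sup_i\tau_i^{-\delta}|\nu_i|,\ \sup_i\tau_i^{-3-\delta}\|W_i\|,\ \max_{k\le2}\sup_x|x|^{k-8-\delta}|D^kw|\Big\}.
\]
We write $f=\cO(M)$ if both $f$ and its rate of change along every segment of unit speed in $\mathcal S\times J$ are bounded by $CM$. The constant may depend on $\eta$, but not on $j_0$, on the indices, or on $x$. For example, $t_i\asymp\tau_i$, $t_i=\cO(\tau_i)$ and $\omega_l-\omega_i=\cO(|l-i|)$.

The centers are
\[
\xi_i=(t_i,y_i,0),\qquad y_i=t_i^2(\upsilon_i+\nu_i).
\]
Consecutive centers are at a distance comparable to $\tau_i^N$. If $m_i>0$, apply Lemma \ref{lem2.1} to $\lambda_i$ and $W_i$. We obtain $b_{0,i}$, $b_{1,i}$ and a function which, translated to $\xi_i$, we call $v_i$. If $m_i=0$, all three are zero. With $\bar\ell_i=\tau_i^{2s/(s+2)}$ we have
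\begin{equation}\label{3.1}
\lambda_i\asymp m_i^{2/s}\tau_i^4,\qquad\ell_i\asymp m_i^{1/(s+2)}\bar\ell_i,\qquad R_i^{-1}\le C\tau_i^2,\qquad\Theta_i\le Cm_i^{-4/s},
\end{equation}
and $\tau_i^2\ll\bar\ell_i\ll\varrho_i\ll\tau_i^N$. In particular $\lambda_i^2\Theta_i\le C\tau_i^8$ and $\eps_i\Theta_i\le C\tau_i^{2s}$. So Lemma \ref{lem2.1} gives
\begin{equation}\label{3.2}
b_{0,i}=-m_i^{4/s}t_i^8+\cO(\tau_i^{10}),\qquad b_{1,i}=\cO(\tau_i^{7+\delta}).
\end{equation}
The contributions of a half-integer site to the quantities estimated below tend to zero as $g_i\to0^-$. Our bounds on rates of change therefore remain valid across $g_i=0$.

We also use fixed poles outside $\overline\Omega$. For $j_0/2\le j\le j_0$, let $\xi_j=(t_j,0,0)$ and $v_j=\eps_jG(\cdot-\xi_j)$. Define
\begin{equation}\label{3.3}
u=h+H+{\sum}^*(1-T)v_l+w ,
\end{equation}
where $\sum^*$ runs over all sites and poles and over their mirror images under $t\mapsto-t$. By symmetry we work in $t\ge0$. On $B_{\varrho_i}(\xi_i)$ put
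\[
V_i=u-v_i,\qquad\tilde V_i=t_i^8(g_i)_++b_{0,i}+b_{1,i}\cdot(x-\xi_i)+h+W_i(x-\xi_i),
\]
with $g_i=0$ for integer $i$. Our aim is to make $V_i=\tilde V_i$.

\medskip
\noindent\textbf{Step 2. Distant bubbles.} Suppose $\mathcal J$ is a set of indices such that $\tau_l\le C|x|$ for $l\in\mathcal J$, and $|x-\xi_l|\ge c\max\{|x|,\tau_l\}$ for $l\notin\mathcal J$. Then near $x$ we have
\begin{equation}\label{3.4}
u=h+H+\sum_{l\in\mathcal J}v_l+S,\qquad D^kS=\cO(|x|^{8+\delta-k})\ \ (k\le2),\qquad|D^3S|\le C|x|^{5+\delta}.
\end{equation}
Indeed, by Lemma \ref{lem2.1}(b), an index with $\tau_l\ge C|x|$ contributes $\cO(\tau_l^{s-9}|x|^{9-k})$ to $D^kS$. Any other index contributes $\cO(\tau_l^{s-8}|x|^{8-k})$. There are $O(r^{-\gamma})$ indices with $r\le\tau_l\le2r$, and $s-8-\gamma=(s-1)\gamma>\delta$. Summing over dyadic $r$ gives \eqref{3.4}, and also the convergence of \eqref{3.3}.

\medskip
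\noindent\textbf{Step 3. The equations at the centers.} Write $l\sim i$ if $l\ne i$ and $i/2\le l\le2i$. This relation is symmetric. By \eqref{3.4},
\[
V_i=h+H+\sum_{l\sim i}v_l+S\quad\text{near }\xi_i .
\]
Replacing $v_l$ with $\eps_lG(\cdot-\xi_l)$ in this sum changes its derivatives of order $k$ at $\xi_i+x$, $|x|\le\varrho_i$, by $\cO(\tau_i^{10-kN})$. This follows from Lemma \ref{lem2.1}(b) and \eqref{3.1}. For $l\sim i$ we have
\[
\frac{t_l}{t_i}=1+\cO\Big(\frac{|l-i|}i\Big),\qquad t_l-t_i=t_i^N(\omega_i-\omega_l)\Big(1+\cO\Big(\frac{|l-i|}i\Big)\Big),\qquad y_l-y_i=\cO(\tau_i^2).
\]
Both $1/i\asymp\tau_i^\gamma$ and $(\tau_i^2/\tau_i^N)^2=\tau_i^{16/s}$ are $O(\tau_i^{2\delta})$. Hence
\begin{equation}\label{3.5}
\begin{aligned}
\eps_lG(\xi_i-\xi_l)&=t_i^8\,m_l|\omega_i-\omega_l|^{-s}\big(1+\cO(|l-i|\tau_i^{2\delta})\big),\\
\eps_l\partial_tG(\xi_i-\xi_l)&=st_i^{8-N}m_l\operatorname{sgn}(\omega_i-\omega_l)|\omega_i-\omega_l|^{-s-1}\big(1+\cO(|l-i|\tau_i^{2\delta})\big),\\
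\eps_l\partial_yG(\xi_i-\xi_l)&=\cO(\tau_i^{6+2\delta}|l-i|^{-s-2}).
\end{aligned}
\end{equation}
Define
\[
\mathcal A_i=t_i^{-8}(V_i-\tilde V_i)(\xi_i),\quad\mathcal B_i=t_i^{-6}\partial_y(V_i-\tilde V_i)(\xi_i),\quad\mathcal C_i=\Big(\partial_t+\frac{2y_i}{t_i}\partial_y\Big)(V_i-\tilde V_i)(\xi_i).
\]
By \eqref{3.2}, \eqref{3.4} and \eqref{3.5}, $\mathcal A_i$ equals \eqref{2.6} or \eqref{2.8}, as the case may be, up to $\cO(\tau_i^\delta)$. Using also $t\partial_tP+2y\partial_yP=8P$, we get
\begin{align}
\mathcal B_i&=Q''(\upsilon_i)\nu_i+\cO(\tau_i^{2\delta}),\label{3.6}\\
\mathcal C_i&=\sum_{l\sim i}\eps_l\partial_tG(\xi_i-\xi_l)-8\alpha_it_i^7+\cO(\tau_i^{7+\delta}).\label{3.7}
\end{align}
Thus for $i\notin\Z$, $s^{-1}t_i^{N-8}\mathcal C_i$ equals \eqref{2.9} up to $\cO(\tau_i^\delta)$.

Now multiply \eqref{3.7} by $\eps_i$ and sum over all sites $i>j$. The series converge absolutely. Since $\partial_tG$ is odd, pairs with both indices greater than $j$ cancel exactly, and so
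\[
\sum_{i>j}\eps_i\mathcal C_i=\sum_{l\le j<i,\ l\sim i}\eps_i\eps_l\,\partial_tG(\xi_i-\xi_l)-8\sum_{i>j}\alpha_im_it_i^{2s+7}+\cO(\tau_j^{\mu+\delta}).
\]
Here we used $\mu=2s+7-\gamma$. We also have $t_l^\mu-t_{l+1}^\mu=\mu d_lt_l^{2s+7}(1+\cO(1/l))$. Together with \eqref{3.5}, this shows that $t_j^{-\mu}\sum_{i>j}\eps_i\mathcal C_i$ equals \eqref{2.7} up to $\cO(\tau_j^\delta)$. In summary, entry by entry,
\begin{equation}\label{3.8}
\mathcal H:=\Big(\mathcal A_j,\ \ t_j^{-\mu}\sum_{i>j}\eps_i\mathcal C_i,\ \ \mathcal A_i,\ \ s^{-1}t_i^{N-8}\mathcal C_i\Big)=\mathcal G(Z,\beta)+\cO(\tau^\delta).
\end{equation}

Let $W_i'(x)$, $|x|\le\varrho_i$, be the function $(V_i-h)(\xi_i+x)$ minus its Taylor polynomial of degree one at $x=0$. We estimate its second derivatives term by term. The polynomial $H$ contributes $\cO(\varrho_i^2)$, because $t_i=\cO(\tau_i)$, $y_i=\cO(\tau_i^2)$ and $\tau_i^2\le\varrho_i$. The neighbors contribute $\cO(\tau_i^{8-2N})$, and $S$ contributes $\cO(\tau_i^6)$. The third derivatives of these three terms are $O(\varrho_i)$. Since $s\ge9$, we have $\varrho_i^2\le\tau_i^{3+2\delta}$. Therefore
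\begin{equation}\label{3.9}
D^2W_i'=\cO(\tau_i^{3+2\delta}),\qquad\operatorname{Lip}(D^2W_i')\le C\varrho_i\le1 .
\end{equation}

\medskip
\noindent\textbf{Step 4. The remainder.} Define
\[
\tilde u=u+{\sum}^*\chi\Big(\frac{2(x-\xi_i)}{\varrho_i}\Big)(\tilde V_i-V_i),\qquad F=\Big(1-{\sum}^*\chi\Big(\frac{x-\xi_i}{\ell_i}\Big)\Big)\tilde u_+^p-h^p .
\]
The first sum is over the sites, and the second over the sites with $m_i>0$, together with their mirror images. We claim that $w'=\tilde IF$ satisfies
\begin{equation}\label{3.10}
D^kw'=\cO(|x|^{8+2\delta-k})\quad(k\le2),\qquad|D^3w'|\le C|x|^{5+2\delta}.
\end{equation}

Let $\mathcal D_i$ be the ball about $\xi_i$ of radius $c\tau_i^N$, with $c$ so small that the doubled balls are disjoint and lie in $\Omega$. On $B_{\varrho_i}(\xi_i)$, the difference $\tilde V_i-V_i$ is $O(\tau_i^6)$ and its gradient is $O(\tau_i^6/\varrho_i)$. The centers move with speed $O(\tau_i)$, so at a fixed point $x$ we have $\tilde u-u=\cO(|x|^5)$.

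Apply \eqref{3.4} with $\mathcal J=\{l:|x-\xi_l|<|x|/2\}$. The indices $l\in\mathcal J$ with $x\notin\mathcal D_l$ contribute $\cO(|x|^7)$ in total. Thus $\tilde u=h+\cO(|x|^4)$ outside the balls $\mathcal D_i$, and
\begin{equation}\label{3.11}
\tilde u=h+v_i+\cO(|x|^4)\quad\text{in }\mathcal D_i .
\end{equation}

Suppose $m_i>0$, $x\in\mathcal D_i$ and $\rho=|x-\xi_i|\ge\ell_i$. Then
\[
v_i\le C\eps_i\rho^{-s}\le C\ell_i^2,\qquad h\le C\rho^2,\qquad|\tilde u|\le C\rho^2 .
\]
The last bound follows from $\tilde u=v_i+\tilde V_i$ if $\rho\le\varrho_i/2$, and from \eqref{3.11} otherwise. Since $2p+2=4+\frac{16}s$, we also have $\bar\ell_i^{2p}\le\tau_i^{2p+2}$. The inequality $|(h+e)_+^p-h^p|\le C(h^{p-1}|e|+|e|^p)$ now gives
\[
|F|\le C|x|^{2p+2}\le C|x|^{4+2\delta}\quad\text{in }\Omega .
\]
By Lemma \ref{lem2.2}, this proves the bounds on the size of $D^kw'$.

For the rate of change, Lemma \ref{lem2.1}(a) gives
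\[
|\dot F|\le C|x|^{2p+2}+C{\sum}^*F_i,\qquad F_i=\Big(\frac{\tau_i}\rho+\Theta_i\Big)\eps_i\,\rho^{2p-2-s}\,1_{\mathcal D_i\cap\{\rho\ge\ell_i\}} .
\]
The terms $F_i$ also cover the motion of the cutoffs. The mean value of $F_i$ over $\mathcal D_i$ is $O(\tau_i^7)$. Hence in the proof of Lemma \ref{lem2.2} we may replace $F_i$ with $C\tau_i^71_{\mathcal D_i}$. The only exception is the singular part of the kernel, for the one index $i$, if there is any, whose doubled ball contains $x$. For that term and $k\le2$,
\[
\int|x-x'|^{-s-k}F_i(x')\,dx'\le C\Big(\frac{\tau_i}{\ell_i}+\Theta_i\Big)\ell_i^{2p+4-k}\le C\tau_i\bar\ell_i^{\,2p+3-k}\le C\tau_i^{8+2\delta-k}.
\]
The second inequality follows from \eqref{3.1} and $\frac{2p+2}{s+2}\ge\frac4s$. This proves \eqref{3.10}.

\medskip
\noindent\textbf{Step 5. The fixed point.} Consider the map
\[
(Z,\nu_i,W_i,w)\mapsto\big(Z-\mathsf L^{-1}\mathcal H,\ \ \nu_i-\mathcal B_i/Q''(\upsilon_i),\ \ W_i',\ \ w'\big).
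\]
By Lemma \ref{lem2.3} and \eqref{3.6}, \eqref{3.8}, \eqref{3.9}, \eqref{3.10}, in the norm of $\mathcal S$ it equals
\[
(\eta Z^\beta-\mathsf L^{-1}\mathcal N(Z,\beta),\,0,\,0,\,0)+\cO(\tau_{j_0}^\delta).
\]
Choose $\eta$ small, and then $j_0$ so large that the last term and its Lipschitz constant are at most $\eta^2$. The map is then a contraction of $\mathcal S$ with constant $C\eta$. Its fixed point differs from $(\eta Z^\beta,0,0,0)$ by a function of $\beta$ whose norm and Lipschitz constant are at most $C\eta^2$. Here $C$ does not depend on $\eta$. Since $\mathcal H=0$ at the fixed point, \eqref{3.8} gives (i).

At the fixed point all $\mathcal A_i$ and $\mathcal B_i$ vanish, and so do the $\mathcal C_i$ with $i\notin\Z$. Taking differences of the sums in \eqref{3.8} shows that $\mathcal C_j=0$ as well. The $z$-derivatives of $V_i-\tilde V_i$ at $\xi_i$ vanish by symmetry, and $W_i=W_i'$. Hence $V_i=\tilde V_i$ and $\tilde u=u$.

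By \eqref{2.3}, $\Delta^2v_i=c_n\chi((x-\xi_i)/\ell_i)u_+^p$. The polynomials $H$ and $Tv_l$ and the fields of the poles are biharmonic in $\Omega$. Adding $\Delta^2h=c_nh^p$ and $\Delta^2w=c_nF$, we get $\Delta^2u=c_nu_+^p$ in $\Omega\setminus\{0\}$. Part (ii) follows from Lemma \ref{lem2.1}(a) and Step 4.

\medskip
\noindent\textbf{Step 6. Positivity.} In this step, $o(1)$ denotes a quantity which is made uniformly small by choosing $\eta$ small and then $j_0$ large. We have $h+H\ge P+c|z|^2$ and $P\ge cy^4-Ct^8$, and all $v_l$ are nonnegative. By \eqref{3.4},
\[
u\ge c(y^4+|z|^2)-Ct^8 .
\]
So we only need to consider points with $t>0$, $|y|\le Ct^2$ and $|z|\le Ct^4$.

For such a point put $\upsilon=y/t^2$, and define $j\ge j_0$ and $r\in[0,1]$ by $t^{-\gamma}/\gamma=\omega_j+rd_j$. The nearer of the two bubbles $v_j$ and $v_{j+1}$ is at least $ct^8(\min\{r,1-r\}+o(1))^{-s}$. Hence $u>0$ when $r$ is close to $0$ or $1$. For the other values of $r$, the computation of Step 3 gives
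\[
t^{-8}u\ge Q_0(\upsilon)+\Gamma(r)-o(1),\qquad Q_0(\upsilon)=-1+(\alpha_*-1)(3\upsilon^4-4\upsilon^3).
\]
The function $Q_0+\Gamma$ is positive except at $(r,\upsilon)=(\frac12,1)$, where it has a nondegenerate zero minimum. Fix a small square about this point on which $Q_0+\Gamma$ is uniformly convex. Outside the square $u>0$.

Inside the square let $i=j+\frac12$ and $V_i=u-v_i$. By \eqref{3.4} and Lemma \ref{lem2.1}(b),
\[
t_i^{-8}V_i(t,y,0)=Q_0(\upsilon)+\Gamma(r)+o(1)\quad\text{in }C^2\text{ as a function of }(r,\upsilon).
\]
So the left side is uniformly convex in $(r,\upsilon)$. Also $V_i(t,y,z)\ge V_i(t,y,0)+c|z|^2$, because $V_i$ is even in $z$ and $D_z^2V_i=2B\,\mathrm{Id}+o(1)$.

If $g_i>0$, then $V_i(\xi_i)=t_i^8g_i$ and $\nabla V_i(\xi_i)=0$. Hence $u=V_i\ge t_i^8g_i>0$.

If $g_i<0$, then $|V_i(\xi_i)|+|\nabla V_i(\xi_i)|\le Ct_i^8|g_i|$ by Lemma \ref{lem2.1}(c,d). Convexity shows that $V_i\ge-Ct_i^8|g_i|$, and that $V_i>0$ unless $|x-\xi_i|\le Ct_i^N|g_i|^{1/2}$. At such points, since also $\lambda_i\le Ct_i^N|g_i|^{1/2}$,
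\[
v_i\ge c\,\eps_i\big(t_i^N|g_i|^{1/2}\big)^{-s}=c\,t_i^8|g_i|^{-s/4}.
\]
As $|g_i|\le C_0\eta$ is small, $u=V_i+v_i>0$.

Thus $u>0$ when no $g_i$ vanishes. It is then smooth by elliptic regularity, which proves (iii).
\end{proof}

\section{The case of a generic parameter}\label{sec4}

It remains to let $\beta$ vary. Fix $\eta$ and $j_0$ as in Theorem \ref{thm3.1}, and write $u_\beta$, $g_i(\beta)$, $\eps_i(\beta)$ and $\xi_i(\beta)$ for the objects obtained there. The following result implies Theorem \ref{thm1.2}, and hence Theorem \ref{thm1.1}. The rescaling which turns $\Omega$ into $B_1(0)$ does not depend on $\beta$, so it only replaces $\varphi$ with another continuous function.

\begin{thm}\label{thm4.1}
The set $J_0$ of those $\beta\in J$ at which some $g_i$ vanishes is countable. For $\beta\in J\setminus J_0$, $u_\beta$ is a positive smooth solution of $\Delta^2u=c_nu^p$ in $\Omega\setminus\{0\}$. These solutions have properties (i)--(iii) of Theorem \ref{thm1.2}, with $\Omega$ in place of $B_1(0)$.
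\end{thm}

\begin{proof}
By Theorem \ref{thm3.1}(i) and Lemma \ref{lem2.3}(b), for each half-integer site $i$,
\begin{equation}\label{4.1}
\tfrac\eta2(\beta'-\beta)\le g_i(\beta)-g_i(\beta')\le\tfrac{3\eta}2(\beta'-\beta)\quad\text{for }\beta<\beta'\text{ in }J .
\end{equation}
So $g_i$ has at most one zero, and $J_0$ is countable. Positivity is Theorem \ref{thm3.1}(iii).

(i) By Theorem \ref{thm3.1}(ii), each ball $B_{2\ell_i}(\xi_i)$ with $m_i>0$ contributes to $\int u_\beta^{p+1}$ an amount comparable to $1$. The rest of $\Omega$ contributes a finite amount. Every integer site has $m_i>0$, and the number of sites with $\tau_i>r$ is comparable to $r^{-\gamma}$. Since $\gamma=\frac{n-12}{n-4}$, this proves (i).

(ii) By \eqref{4.1}, the set where $|g_i|<i^{-2}$ has measure at most $4i^{-2}/\eta$. By the Borel--Cantelli lemma, almost every $\beta$ satisfies $|g_i(\beta)|\ge i^{-2}$ for all large $i$. For such $\beta$, every bubble with large index has height at most
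\[
C\eps_i^{-1}\le C\tau_i^{-2s}\,i^{s/2}\le C\tau_i^{-(5s-8)/2}.
\]
Since $5s-8=5n-28$, this proves (ii).

(iii) For each positive integer $k$, let $\mathcal U_k$ be the set of $\beta\in J$ for which some half-integer site $i>k$ satisfies
\[
g_i(\beta)<0\qquad\text{and}\qquad\eps_i(\beta)\,\varphi(|\xi_i(\beta)|)<1/k .
\]
This set is open in $J$. To see that it is dense, let $\beta$ be an interior point of $J$. By Lemma \ref{lem2.4}, $\liminf_{i\to\infty}|g_i(\beta)|=0$. So by \eqref{4.1} there is a site $i>k$ such that $g_i$ has a zero $\beta_i$ as close to $\beta$ as we like.

Keep this $i$ fixed, and let $\beta'$ decrease to $\beta_i$. Then $g_i(\beta')<0$ and
\[
\eps_i(\beta')=|g_i(\beta')|^{s/4}\,t_i^{2s}\to0,
\]
while $\xi_i(\beta')$ stays in a compact subset of $\Omega\setminus\{0\}$. Hence $\beta'\in\mathcal U_k$ for $\beta'$ close to $\beta_i$, and $\mathcal U_k$ is dense.

The complement of $\bigcap_k\mathcal U_k\setminus J_0$ in $J$ is therefore of first category. Let $\beta\in\bigcap_k\mathcal U_k\setminus J_0$. For each $k$, Theorem \ref{thm3.1}(ii) gives a site $i>k$ with
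\[
u_\beta(\xi_i)\ge c\,\eps_i^{-1}>ck\,\varphi(|\xi_i|).
\]
These points tend to the origin as $k\to\infty$. Thus $u_\beta(x)\ne O(\varphi(|x|))$ as $x\to0$.
\end{proof}

\end{document}
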